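\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large advection with arbitrary oscillation]{Effects of large advection with arbitrary oscillation on the principal eigenvalue of a one-dimensional elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract.}
We determine the behavior, as $s\to\infty$, of the principal eigenvalue of
\[
-\varphi''-2sm'(x)\varphi'+c(x)\varphi=\lambda\varphi,\qquad 0<x<1,
\]
for an arbitrary continuous function $m$, under Dirichlet, Neumann, Robin or periodic conditions. Peng and Zhou found the limit when $m'$ changes sign finitely many times, and it is known that the limit may otherwise fail to exist. To each end of a flat piece of $m$ we attach an explicit Krein string depending on $s$. We express every subsequential limit of the eigenvalue through these strings, and prove that the eigenvalue converges for all $c$ if and only if the strings converge. The limiting boundary condition at such an end is $\partial_\nu\varphi+F(c-\lambda)\varphi=0$, where $F$ is a complete Bernstein function or $\infty$. Every such $F$ is produced by some $m\in C^\infty$. A polynomial example shows that the rule relating the limit to the local maxima of $m$ fails in every higher dimension.

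\section{Introduction}

We study the eigenvalue problem
\begin{equation}\label{P}
\begin{cases}
-\varphi''-2sm'(x)\varphi'+c(x)\varphi=\lambda\varphi, & 0<x<1,\\
\varphi'(0)=\beta_0\varphi(0),\quad \varphi'(1)=-\beta_1\varphi(1),
\end{cases}
\end{equation}
where $s>0$ and $\beta_0,\beta_1\in[0,\infty]$; an infinite coefficient means the Dirichlet condition. The functions $m$ and $c$ are only assumed to be continuous on $[0,1]$. With $\rho=e^{2sm}$, the equation is read as $-(\rho\varphi')'+c\rho\varphi=\lambda\rho\varphi$. The principal eigenvalue is
\[
\lambda_1(s)=\min_{0\ne u\in H^1(0,1)}\frac{Q_s(u)}{\|u\|_s^2},
\]
where, with the convention $\infty\cdot0=0$,
\[
Q_s(u)=\int_0^1\rho\,(u'^2+cu^2)\,dx+\sum_{i=0,1}\beta_i\rho(i)u(i)^2,\qquad \|u\|_s^2=\int_0^1\rho u^2dx .
\]
Our aim is to describe $\lambda_1(s)$ as $s\to\infty$ with no further hypothesis on $m$.

\subsection{Existing studies}
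Berestycki, Hamel and Nadirashvili \cite{BHN} treated large divergence-free drifts, which in one dimension are constant. For gradient drifts and the Neumann condition, Chen and Lou \cite{CL} proved in any dimension that the limit is the minimum of $c$ over the local maxima of $m$, provided all critical points of $m$ are non-degenerate.

Peng and Zhou \cite{PZ} allowed $m$ to have flat pieces. Call a maximal interval $I=[a,b]$, $a<b$, on which $m$ is constant a \emph{plateau}. For $A,B\in(-\infty,\infty]$ let
\[
\lambda^I(A,B)=\min\Big\{\int_I(\phi'^2+c\phi^2)\,dx+A\phi(a)^2+B\phi(b)^2:\ \int_I\phi^2dx=1\Big\}.
\]
This Robin eigenvalue is continuous and strictly increasing in $A$ and in $B$. Let $\cM$ be the set of points of local maximum of $m$, strict or not, in $(0,1)\cup\{i\in\{0,1\}:\beta_i=0\}$. We use $\inf\emptyset=\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{PZ}}]\label{tPZ}
Let $m\in C^2([0,1])$ be nonconstant and let $m'$ change sign finitely many times. Then $\lim_{s\to\infty}\lambda_1(s)$ is the least of the values of $c$ at the strict local maxima in $\cM$ and of the numbers $\lambda^I(B_a,B_b)$ over all plateaus $I=[a,b]$. Here $B_p=0$ if $m$ decreases on leaving $I$ through $p$, $B_p=\infty$ if it increases, and $B_p=\beta_p$ if $p\in\{0,1\}$.
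\end{theorem}

The introduction of \cite{PZ} ends by asking what happens under general oscillation. Bai, Xu, Zhang and Zhou \cite{BXZZ} found two classes of functions $m$, oscillating next to a plateau, that lead to the Dirichlet and to the Neumann eigenvalue of the plateau, respectively. By alternating between them they built an $m\in C^1$ for which $\lambda_1(s)$ has no limit. This is the work closest to ours. Peng and Zhang \cite{PZh} extended Theorem \ref{tPZ} to negative Robin coefficients, still with finitely many sign changes, and admitted certain degenerate critical points in higher dimensions. A particular class of $m$ of low regularity is studied in \cite{CLM}. To our knowledge, no formula for general $m$ and no necessary and sufficient condition for convergence were known.

\subsection{Main results}
We need three notions.

\smallskip
\emph{The set $K$.} A \emph{hill} is a triple $x_1<x_2<x_3$ with $m(x_2)>\max\{m(x_1),m(x_3)\}$. On a compact interval containing no hill, $m$ is nonincreasing to the left of a minimum point and nondecreasing to its right. Let $K\subset[0,1]$ consist of
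\begin{itemize}
\item the points all of whose neighborhoods contain a hill;
\item the point $0$, if $\beta_0=0$ and $m$ is not nondecreasing on any $[0,\delta]$;
\item the point $1$, if $\beta_1=0$ and $m$ is not nonincreasing on any $[1-\delta,1]$.
\end{itemize}
The set $K$ is closed. Put $\kappa=\inf_Kc$.

\smallskip
\emph{Strings.} Let $\cS$ be the set of functions $X$ on $[0,\infty)$ such that $X(0)=0$ and both $X$ and $Y(\sigma):=\sigma-X(\sigma)$ are nondecreasing. With the norm $\sup_\sigma e^{-\sigma}|X(\sigma)|$, the set $\cS$ is compact and convex, and convergence in $\cS$ is pointwise convergence. For $\xi>0$, let $(U_1,V_1)$ and $(U_2,V_2)$ solve
\begin{equation}\label{sys}
U'=X'V,\qquad V'=\xi Y'U,
\end{equation}
with initial values $(1,0)$ and $(0,1)$. Set
\[
F_X(\xi)=\lim_{\sigma\to\infty}U_1(\sigma)/U_2(\sigma)\in[0,\infty].
\]
The curve $(X,Y)$ is the completed graph of the mass distribution of a Krein string, and $1/F_X$ is the characteristic function of that string. We use Krein's theorem (\cite{KK,KW}; see also \cite[Chapter 15]{SSV}) in the following form: \emph{$X\mapsto F_X$ is a bijection from $\cS$ onto the set formed by the constant $\infty$ and the complete Bernstein functions}
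\begin{equation}\label{CBF}
F(\xi)=\alpha_0+\alpha_1\xi+\int_{(0,\infty)}\frac{\xi}{\xi+t}\,\omega(dt),
\end{equation}
\emph{where $\alpha_0,\alpha_1\ge0$ and $\omega$ is a positive measure with $\int(1+t)^{-1}\omega(dt)<\infty$.} For instance:
\[
\begin{array}{c|ccccc}
X(\sigma)&\sigma&0&\min\{\sigma,r\}&(\sigma-r)^+&\sigma/2\\ \hline
F_X(\xi)&0&\infty&1/r&r\xi&\sqrt\xi
\end{array}
\]

\smallskip
\emph{Ends.} An \emph{end} is an endpoint $p\in(0,1)$ of a plateau. Fix a small $t_p>0$ and put $m_p(t)=m(p\pm t)-m(p)$ for $0\le t\le t_p$, with the sign that leads away from the plateau. The end is \emph{descending} if $m_p$ is nonincreasing near $0$, \emph{ascending} if $m_p$ is nondecreasing near $0$, and \emph{oscillating} otherwise. There are at most countably many ends, and every oscillating end lies in $K$. Set
\[
R_s(t)=\int_0^te^{-2sm_p},\qquad M_s(t)=\int_0^te^{2sm_p}.
\]
The \emph{string of $p$} is the element $X_{p,s}\in\cS$ given by
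\[
X_{p,s}\big(R_s(t)+M_s(t)\big)=R_s(t),\qquad 0\le t\le t_p,
\]
and constant for larger arguments. Since $m_p\not\equiv0$ near $0$,
\begin{equation}\label{long}
R_s(t)+M_s(t)\to\infty\quad\text{as }s\to\infty,\ \text{for every }t>0 .
\end{equation}
So the limit points of $X_{p,s}$ depend only on the germ of $m$ at $p$.

\smallskip
Call a sequence $s_k\to\infty$ \emph{admissible} if $X_{p,s_k}$ converges to some $X_p$ for every oscillating end $p$. By a diagonal argument, every sequence tending to $\infty$ has an admissible subsequence. Given an admissible sequence, define for $\lambda<\kappa$
\[
B_p(\lambda)=\begin{cases}
F_{X_p}\big(c(p)-\lambda\big)&\text{if $p$ is an oscillating end},\\
0&\text{if $p$ is a descending end},\\
\infty&\text{if $p$ is an ascending end},\\
\beta_p&\text{if }p\in\{0,1\}.
\end{cases}
\]
For a plateau $I=[a,b]$, the right side of the equation
\begin{equation}\label{root}
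\lambda=\lambda^I\big(B_a(\lambda),B_b(\lambda)\big)
\end{equation}
is bounded, continuous and nonincreasing in $\lambda$. Let $\Lambda_I$ be the unique root of \eqref{root} in $(-\infty,\kappa)$ if there is one, and let $\Lambda_I=\kappa$ otherwise. Finally, put
\[
\Lambda=\min\Big\{\kappa,\ \inf_I\Lambda_I\Big\}.
\]

\begin{theorem}\label{tmain}
Let $m\in C([0,1])$ and $\beta_0,\beta_1\in[0,\infty]$.
\begin{itemize}
\item[(i)] For every $c\in C([0,1])$ and every admissible sequence, $\lambda_1(s_k)\to\Lambda$. Thus the limit points of $\lambda_1(s)$ as $s\to\infty$ are exactly the values $\Lambda$ given by admissible sequences.
\item[(ii)] If $\cM=\emptyset$, then $\lambda_1(s)\to\infty$. Otherwise $\lambda_1(s)$ stays bounded as $s\to\infty$.
\item[(iii)] $\lambda_1(s)$ has a limit in $(-\infty,\infty]$ for every $c\in C([0,1])$ if and only if $X_{p,s}$ converges as $s\to\infty$ for every oscillating end $p$.
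\end{itemize}
The same holds for the periodic problem with nonconstant $m$, all notions being taken on the circle.
\end{theorem}

\begin{corollary}\label{cor1}
{\rm(i)} If $m$ has no plateau, then $\lambda_1(s)\to\inf_{\cM}c$.

{\rm(ii)} Suppose that for every end $p$, either $m_p\le0$ near $0$ or $m_p\ge0$ near $0$. Put $B_p=0$ in the first case, $B_p=\infty$ in the second, and $B_p=\beta_p$ for $p\in\{0,1\}$. Then
\[
\lim_{s\to\infty}\lambda_1(s)=\min\Big\{\kappa,\ \inf_{I=[a,b]}\lambda^I(B_a,B_b)\Big\}.
\]
\end{corollary}

For piecewise monotone $m$, the set $K$ consists of the strict local maxima in $\cM$, so part (ii) contains Theorem \ref{tPZ}.

One might hope that only a few strings occur, at least when $m$ is smooth and the limit exists. The next theorem shows that all of them occur, so the description in Theorem \ref{tmain} cannot be simplified.

\begin{theorem}\label{tuniv}
For every end $p$ of a continuous $m$, the set of limit points of $X_{p,s}$ as $s\to\infty$ is nonempty, compact and connected. Conversely, let $\cC\subset\cS$ be nonempty, compact and connected, and let $0<b<1$. Then there is $m\in C^\infty([0,1])$ with the plateau $[0,b]$ such that $b$ is an oscillating end and the set of limit points of $X_{b,s}$ is exactly $\cC$.
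\end{theorem}

Taking for $\cC$ a single point, we see that for every $F$ in \eqref{CBF} the condition
\[
\varphi'(b)+F\big(c(b)-\lambda\big)\varphi(b)=0
\]
arises in the full limit $s\to\infty$ from a smooth $m$. This includes all Robin and Wentzell conditions with nonnegative coefficients. We also obtain a sharp version of the counterexample of \cite{BXZZ} in one dimension.

\begin{corollary}\label{cor2}
Let $I=[0,b]$ with $0<b<1$, and let $c>\lambda^I(\beta_0,\infty)$ on $[b,1]$. Every compact subinterval of $[\lambda^I(\beta_0,0),\lambda^I(\beta_0,\infty)]$, possibly a single point, is the set of limit points of $\lambda_1(s)$ for some $m\in C^\infty([0,1])$ with the plateau $I$.
\end{corollary}

We turn to the principal eigenfunction $\varphi_s$. Let $\mu_s$ be the probability measure $\rho\varphi_s^2\,dx/\|\varphi_s\|_s^2$. In the setting of \cite{PZ}, its limits give no mass to the ends. At an oscillating end an atom can appear.

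\begin{theorem}\label{tfun}
{\rm(i)} If $m$ has no plateau and $\cM\ne\emptyset$, every weak limit point of $\mu_s$ is supported in $\{x\in K:c(x)=\kappa\}$.

{\rm(ii)} Let $\{s_k\}$ be admissible, and let $I$ be a plateau with $\Lambda_I<\kappa$ and $\Lambda_I<\inf_{I'\ne I}\Lambda_{I'}$. Let $\phi$ be the eigenfunction of $\lambda^I(B_a(\Lambda),B_b(\Lambda))$ with $\int_I\phi^2=1$. Then
\[
\mu_{s_k}\rightharpoonup\frac{\mathbf 1_I\phi^2dx+\sum_pa_p\delta_p}{1+\sum_pa_p},\qquad a_p=F_{X_p}'\big(c(p)-\Lambda\big)\phi(p)^2,
\]
where the sums run over the oscillating ends of $I$ with $F_{X_p}\not\equiv\infty$.
\end{theorem}

Two examples illustrate these results.

\smallskip
Example 1. If $m$ is monotone on no interval, then $K=[0,1]$ and $\lambda_1(s)\to\min c$, whatever the boundary conditions.

\smallskip
Example 2. Let $m=0$ on $[0,b]$ and $m(b+t)=t^l(\gamma+\sin(1/t))$ for $t>0$, where $l>0$ and $|\gamma|<1$. The limiting condition at $b$ is the Dirichlet condition if $\gamma>0$ and the Neumann condition if $\gamma<0$. For $\gamma=0$ it is
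\[
\varphi'(b)+\sqrt{c(b)-\lambda}\;\varphi(b)=0 .
\]
This is verified in Section \ref{sex}.

\smallskip
It is natural to ask whether Theorem \ref{tmain}(ii) and Corollary \ref{cor1}(i) hold for $-\Delta-2s\nabla m\cdot\nabla+c$ in higher dimensions, at least when the critical points of $m$ are isolated. They do not.

\begin{proposition}\label{phigh}
Let $d\ge2$ and $m(x,y,z)=x^{17}-x^6y^2-y^8-|z|^2$ on $\mathbb R\times\mathbb R\times\mathbb R^{d-2}$. The origin is the only critical point of $m$, and it is not a local maximum. Yet on every bounded domain $\Omega\ni0$, and for every $c\in C(\overline\Omega)$, the Dirichlet principal eigenvalue satisfies $\limsup_{s\to\infty}\lambda_1(s)\le c(0)$.
\end{proposition}

\begin{remark}
Proposition \ref{phigh} shows that the structural condition on degenerate critical points in \cite[(A3)]{PZh} cannot be dropped, even for polynomials. We do not determine the limit for general $m$ when $d\ge2$, and we do not treat negative Robin coefficients.
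\end{remark}

The proofs in \cite{CL,PZ} analyze the support of a weak limit of $\mu_s$. We instead localize the form $Q_s$. The key point is Lemma \ref{lcut}: the interval can be cut, at arbitrarily small cost, wherever $m$ is not constant. Section 2 proves Theorem \ref{tmain} and Corollary \ref{cor1}. Section 3 contains the construction for Theorem \ref{tuniv}. Sections 4 and 5 prove Theorem \ref{tfun} and Proposition \ref{phigh}.

\section{The principal eigenvalue: Proof of Theorem \ref{tmain}}

In Sections 2.1--2.3 an admissible sequence $\{s_k\}$ is fixed.

\subsection{The energy near an end}
The first lemma is classical. It combines Weyl's nested intervals with the continuity of Krein's correspondence \cite{Ka}. We include the short proof.

\begin{lemma}\label{lweyl}
The limit $F_X(\xi)$ exists, and for $\sigma>0$
\begin{equation}\label{weyl}
0\le\arctan\frac{U_1(\sigma)}{U_2(\sigma)}-\arctan F_X(\xi)\le\frac1{\min\{1,\xi\}\,\sigma}.
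\end{equation}
The map $(X,\xi)\mapsto F_X(\xi)\in[0,\infty]$ is continuous on $\cS\times(0,\infty)$.
\end{lemma}

\begin{proof}
From \eqref{sys} we have $U_1,V_2\ge1$, $U_2\ge X$, $V_1\ge\xi Y$ and $U_1V_2-U_2V_1=1$. Hence $U_1/U_2$ is nonincreasing, $V_1/V_2$ is nondecreasing, and $V_1/V_2\le F_X\le U_1/U_2$. Moreover
\[
\arctan\frac{U_1}{U_2}-\arctan\frac{V_1}{V_2}=\arctan\frac1{U_2V_2+U_1V_1}\le\frac1{X+\xi Y},
\]
which gives \eqref{weyl}.

If $(X_j,\xi_j)\to(X,\xi)$, then $X_j'\to X'$ weakly-$*$ in $L^\infty$. The solutions of \eqref{sys} are equi-Lipschitz on bounded intervals, and their limits solve the limiting system. So $\arctan(U_1/U_2)(\sigma)$ is continuous in $(X,\xi)$ for each $\sigma$, and \eqref{weyl} yields the continuity of $F$.
\end{proof}

\begin{lemma}\label{lhardy}
Let $J=[x_-,x_+]$ contain no hill. For all $s>0$ and $u\in H^1(J)$,
\[
\int_J\rho u^2\le2|J|^2\int_J\rho u'^2+2|J|\big(\rho(x_-)u(x_-)^2+\rho(x_+)u(x_+)^2\big).
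\]
The term at $x_-$ can be omitted if $m$ is nondecreasing on $J$, and the term at $x_+$ if $m$ is nonincreasing on $J$.
\end{lemma}

\begin{proof}
We have $u(x)^2\le2u(x_+)^2+2|J|\int_x^{x_+}u'^2$. If $m$ is nondecreasing on $[x,x_+]$, it follows that
\[
\rho(x)u(x)^2\le2\rho(x_+)u(x_+)^2+2|J|\int_J\rho u'^2 .
\]
At the remaining points, $m$ is nonincreasing on $[x_-,x]$ and the symmetric bound holds. Now integrate in $x$.
\end{proof}

For an end $p$, $\lambda<\kappa$ and $u\in H^1(0,\delta)$, put
\[
E_k(u)=\int_0^\delta e^{2s_km_p(t)}\big(u'^2+(c(p\pm t)-\lambda)u^2\big)\,dt .
\]

\begin{lemma}\label{lend}
Let $B\in\mathbb R$. For every sufficiently small $\delta>0$, the following hold for all large $k$.
\begin{itemize}
\item[(i)] If $B<B_p(\lambda)$, then $E_k(u)\ge Bu(0)^2$ whenever $u(\delta)=0$.
\item[(ii)] If $B>B_p(\lambda)$, there is $u$ with $u(0)=1$, $u(\delta)=0$ and $E_k(u)\le B$.
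\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be oscillating. For $\xi>0$ set
\[
G_s(\xi)=\min\Big\{\int_0^\delta e^{2sm_p}(u'^2+\xi u^2):\ u(0)=1,\ u(\delta)=0\Big\}.
\]
The minimizer solves $(e^{2sm_p}u')'=\xi e^{2sm_p}u$, and integration by parts gives $G_s(\xi)=-u'(0)$. In the variable $\sigma=R_s(t)+M_s(t)$, the pair $(u,e^{2sm_p}u')$ solves \eqref{sys} with $X=X_{p,s}$. Hence $u=U_1-G_s(\xi)U_2$, and $G_s(\xi)$ is the value of $U_1/U_2$ at $\sigma=R_s(\delta)+M_s(\delta)$. By \eqref{long} and Lemma \ref{lweyl},
\[
G_{s_k}(\xi)\to F_{X_p}(\xi)\quad\text{for every fixed }\delta .
\]
Since $p\in K$, the number $\xi_0=c(p)-\lambda$ is positive. Choose $\eta\in(0,\xi_0)$ with $F_{X_p}(\xi_0-\eta)>B$ in case (i), and with $F_{X_p}(\xi_0+\eta)<B$ in case (ii). Both claims follow as soon as $|c(p\pm t)-c(p)|\le\eta$ on $[0,\delta]$.

Now let $C=\|c-\lambda\|_\infty$, and let $\delta$ be so small that $4C\delta^2\le1$. If $p$ is descending, Lemma \ref{lhardy} gives $E_k(u)\ge-2C\delta u(0)^2$, which proves (i). Also $m_p<0$ on $(0,\delta]$, so $E_k(1-t/\delta)\to0$, which proves (ii).

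If $p$ is ascending, Lemma \ref{lhardy} and $u(\delta)=0$ give
\[
E_k(u)\ge\frac12\int_0^\delta e^{2s_km_p}u'^2\ge\frac12\int_0^\delta u'^2\ge\frac{u(0)^2}{2\delta}.
\]
This proves (i), and (ii) is vacuous.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lup}
$\limsup_{k\to\infty}\lambda_1(s_k)\le\Lambda$.
\end{lemma}

\begin{proof}
We first use a cutoff function of the kind introduced in \cite{CL}. Given a hill $x_1<x_2<x_3$, choose $\eta>0$ and a Lipschitz function $u$, vanishing outside $(x_1,x_3)$, such that $u=1$ near $x_2$ and $m\le m(x_2)-2\eta$ on the support of $u'$. Since $m\ge m(x_2)-\eta$ near $x_2$, we have $\int\rho u'^2=O(e^{-2s\eta})\|u\|_s^2$. Hence
\[
\limsup_{s\to\infty}\lambda_1(s)\le\max_{[x_1,x_3]}c .
\]
If $\beta_0=0$ and $m(x_2)>m(x_3)$ with $0\le x_2<x_3<1$, the same argument applies on $[0,x_3]$ with $u=1$ on $[0,x_2]$. The point $1$ is symmetric. Shrinking these intervals to a point of $K$ gives $\limsup\lambda_1(s)\le\kappa$.

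Next let $I=[a,b]$ be a plateau and $\Lambda_I<\lambda<\kappa$. Then $\lambda^I(B_a(\lambda),B_b(\lambda))<\lambda$; let $\phi$ be the corresponding eigenfunction. At an end $p$ with $B_p(\lambda)=\infty$, extend $\phi$ by zero. At an end with $B_p(\lambda)<\infty$, extend it by $\phi(p)$ times the function of Lemma \ref{lend}(ii), with $B$ slightly larger than $B_p(\lambda)$, and then by zero. The resulting function $u$ satisfies $Q_{s_k}(u)<\lambda\|u\|_{s_k}^2$ for large $k$. So $\limsup\lambda_1(s_k)\le\Lambda_I$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lshort}
For each $\lambda<\kappa$ there is $\delta_0>0$ such that $Q_s(u)\ge\lambda\|u\|_s^2$ for all $s>0$ and all $u$ vanishing outside a closed interval $J\subset[0,1]$ with $|J|\le\delta_0$.
\end{lemma}

\begin{proof}
The compact set $Z=\{c\le\lambda\}$ is disjoint from $K$. If $J\cap Z=\emptyset$, the claim is clear. For small $\delta_0$, compactness shows that every $J$ meeting $Z$ has the following properties: it contains no hill; $m$ is nondecreasing on $J$ if $0\in J$ and $\beta_0=0$; and $m$ is nonincreasing on $J$ if $1\in J$ and $\beta_1=0$.

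We may assume $Q_s(u)<\infty$. In Lemma \ref{lhardy}, each boundary term then vanishes, or can be omitted, or sits at a point $i\in\{0,1\}$ with $0<\beta_i<\infty$. Hence
\[
\|u\|_s^2\le C\delta_0\Big(Q_s(u)-\int\rho cu^2\Big),
\]
with $C$ depending only on $\beta_0,\beta_1$. It remains to take $\delta_0$ small.
\end{proof}

\begin{lemma}\label{lplat}
Let $I=[a,b]$ be a plateau and $\lambda<\Lambda_I$. There is $\delta_I>0$ such that, for large $k$, $Q_{s_k}(u)\ge\lambda\|u\|_{s_k}^2$ for all $u$ vanishing outside $[a-\delta_I,b+\delta_I]$.
\end{lemma}

\begin{proof}
We have $\lambda^I(B_a(\lambda),B_b(\lambda))>\lambda$. By continuity, $\lambda^I(B_a',B_b')>\lambda$ for some $B_a',B_b'$ such that $B_p'<B_p(\lambda)$ if $p$ is an end and $B'_p=\beta_p$ if $p\in\{0,1\}$. By Lemma \ref{lend}(i),
\[
\frac{Q_{s_k}(u)-\lambda\|u\|_{s_k}^2}{\rho(a)}\ge\int_I\big(u'^2+(c-\lambda)u^2\big)+B_a'u(a)^2+B_b'u(b)^2\ge0 .\qedhere
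\]
\end{proof}

\begin{lemma}\label{lcut}
Let $m$ be nonconstant on $T=[x_-,x_+]$, and let $\eps>0$. For every large $s$ there is a Lipschitz function $\vartheta$ with $\vartheta(x_-)=0$ and $\vartheta(x_+)=\pi/2$ such that
\[
\int_T\rho\,\vartheta'^2u^2\le\eps\int_T\rho\,(u'^2+u^2)\qquad\text{for all }u\in H^1(T).
\]
\end{lemma}

\begin{proof}
Take an integer $N$ with $\pi^2/(2N^2)\le\eps$. By the intermediate value theorem, $T$ contains non-overlapping intervals $J_1,\dots,J_N$ on each of which $m$ is nonconstant. Let $R_i=\int_{J_i}\rho^{-1}$ and $M_i=\int_{J_i}\rho$. Then $R_iM_i\to\infty$, so $R_iM_i\ge1$ for large $s$.

Define $\vartheta'=\pi/(2NR_i\rho)$ on $J_i$ and $\vartheta'=0$ elsewhere. By the Cauchy--Schwarz inequality,
\[
\max_{J_i}u^2\le\frac2{M_i}\int_{J_i}\rho u^2+2R_i\int_{J_i}\rho u'^2 .
\]
Therefore
\[
\int_{J_i}\rho\,\vartheta'^2u^2\le\frac{\pi^2}{4N^2R_i}\max_{J_i}u^2\le\frac{\pi^2}{2N^2}\int_{J_i}\rho\,(u'^2+u^2).
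\]
Summing over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{llow}
$\liminf_{k\to\infty}\lambda_1(s_k)\ge\Lambda$.
\end{lemma}

\begin{proof}
Fix $\lambda<\Lambda$ and take $\delta_0$ from Lemma \ref{lshort}. Only finitely many plateaus $I$ have length at least $\delta_0/2$. Choose $0<\delta\le\delta_0/8$ with $2\delta\le\delta_I$ for all of them.

Let $D$ be the set of points of $(0,1)$ that are not interior to a plateau. Choose points $x_1<\dots<x_r$ of $D$ such that every point of $D$ lies within $\delta$ of one of them, and put $x_0=0$, $x_{r+1}=1$. Choose disjoint closed intervals $T_j\subset(0,1)$, $1\le j\le r$, centered at $x_j$ and of radius at most $\delta$. Then $m$ is nonconstant on each $T_j$. With $T_0=T_{r+1}=\emptyset$, let
\[
C_j=T_j\cup[x_j,x_{j+1}]\cup T_{j+1},\qquad 0\le j\le r .
\]
If $|C_j|>\delta_0$, the interval $(x_j+\delta,x_{j+1}-\delta)$ has length at least $\delta_0/2$ and does not meet $D$. So it lies in a plateau $I=[a,b]$, and $C_j\subset[a-\delta_I,b+\delta_I]$. By Lemmas \ref{lshort} and \ref{lplat}, for large $k$ and every $j$,
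\begin{equation}\label{cell}
Q_{s_k}(v)\ge\lambda\|v\|_{s_k}^2\quad\text{whenever $v$ vanishes outside $C_j$.}
\end{equation}

Fix $\eps>0$, and let $\vartheta_j$ be given by Lemma \ref{lcut} on $T_j$. Define $\chi_j$ to be $\sin\vartheta_j$ on $T_j$, $\cos\vartheta_{j+1}$ on $T_{j+1}$, $1$ on the rest of $C_j$, and $0$ outside $C_j$. Then $\sum_j\chi_j^2=1$. Expanding the squares, which is the IMS localization formula \cite[Section 3.1]{CFKS}, gives
\[
\sum_jQ_s(\chi_ju)=Q_s(u)+\sum_j\int_{T_j}\rho\,\vartheta_j'^2u^2\le(1+\eps)Q_s(u)+\eps(1+\|c\|_\infty)\|u\|_s^2 .
\]
Take $u=\varphi_{s_k}$ and use \eqref{cell}. For large $k$ we obtain
\[
\lambda\le(1+\eps)\lambda_1(s_k)+\eps(1+\|c\|_\infty).
\]
Let $k\to\infty$, then $\eps\to0$, then $\lambda\uparrow\Lambda$.
\end{proof}

\subsection{Proofs of Theorem \ref{tmain} and Corollary \ref{cor1}}
Theorem \ref{tmain}(i) follows from Lemmas \ref{lup} and \ref{llow}.

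Suppose that $m$ has no plateau. We claim that $K=\overline{\cM}$. An interval containing a hill contains a point of $\cM$. If $\beta_0=0$ and $m(x_2)>m(x_3)$ with $x_2<x_3$, then a maximum point of $m$ on $[0,x_3]$ lies in $\cM$. The point $1$ is symmetric, so $K\subset\overline\cM$. Conversely, since there is no plateau, $m$ takes values smaller than $m(x)$ arbitrarily close to any $x\in\cM$, on each available side. So $\cM\subset K$, and the claim follows.

This proves Corollary \ref{cor1}(i). If $m$ has a plateau, then $\cM\neq\emptyset$ and $\Lambda<\infty$ for every admissible sequence. Theorem \ref{tmain}(ii) follows.

If $m_p\le0$ near $0$, then for each small $t>0$ we have $M_s(t)\le t$ and $R_s(t)\to\infty$. Hence $X_{p,s}(\sigma)\to\sigma$, for which $F=0$. If $m_p\ge0$ near $0$, then likewise $X_{p,s}\to0$, for which $F=\infty$. This proves Corollary \ref{cor1}(ii).

\smallskip
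In Theorem \ref{tmain}(iii), sufficiency follows from (i). For necessity, suppose that $X_{b,s}$ does not converge at an oscillating end $b$, say the right end of $I=[a,b]$. Then there are two admissible sequences with different limits $X_b$ and $\widetilde X_b$. By Krein's theorem we may label them so that
\[
F_{X_b}(\xi)<\gamma<F_{\widetilde X_b}(\xi)\quad\text{for some }\xi,\gamma\in(0,\infty).
\]
Let $a'=(a+b)/2$ and $\eps>0$. Choose a smooth positive function $\phi$ on $I$ such that
\[
\phi=\eps\cosh(x-a)\ \text{on }[a,a'],\qquad \phi(b)=1,\quad\phi'(b)=-\gamma,\quad\phi''(b)=\xi .
\]
Put $c=\phi''/\phi$ on $I$, so that $c(a)=1$ and $c(b)=\xi$. Extend $c$ continuously so that it is positive outside $(a,b)$. The set $K$ and all other plateaus lie outside $(a,b)$. Hence, for both sequences, $\kappa>0$ and $\Lambda_{I'}>0$ for $I'\ne I$.

Since $\phi$ is a positive eigenfunction, $\lambda^I(0,\gamma)=0$. For the second sequence, the right side of \eqref{root} at $\lambda=0$ is therefore at least $\lambda^I(0,F_{\widetilde X_b}(\xi))>0$. So $\widetilde\Lambda\ge0$.

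For the first sequence, let $v$ be linear on $[a,a']$ with $v(a)=0$, and let $v=1$ on $[a',b]$. The function $u=\phi v$ satisfies
\[
\int_I(u'^2+cu^2)+F_{X_b}(\xi)u(b)^2=\int_a^{a'}\phi^2v'^2-\gamma+F_{X_b}(\xi),
\]
and this is negative for small $\eps$. The right side of \eqref{root} at $\lambda=0$ is at most $\lambda^I(\infty,F_{X_b}(\xi))<0$. So $\Lambda<0$, and $\lambda_1(s)$ has no limit for this $c$.

\smallskip
On the circle there are no boundary terms, and for small $\delta$ the sets $C_j$ are proper arcs, indexed cyclically. All the arguments above apply unchanged. \qed

\section{The limiting boundary conditions: Proof of Theorem \ref{tuniv}}

The map $s\mapsto X_{p,s}$ is a continuous path in the compact metric space $\cS$. This gives the first assertion of the theorem.

For the converse, the difficulty is that the contribution of any fixed well or peak of $m$ grows exponentially in $s$. We use many generations of wells and peaks, with graded growth rates, arranged so that the string is continually rebuilt by generations closer to $b$.

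\subsection{The construction}
\emph{Step 1: a path of strings.} Since $\cC$ is compact and connected, every point of $\cC$ is the start of a finite $(1/l)$-dense chain in $\cC$ with steps at most $1/l$. Concatenating such chains for $l=1,2,\dots$, we get $X^1,X^2,\ldots\in\cC$ with $X^{k+1}-X^k\to0$ and with every tail dense in $\cC$.

For real $N\ge3$, write $\log N=k+\alpha$ with $k$ an integer and $0\le\alpha<1$, and put
\[
X^{(N)}=(1-\alpha)X^k+\alpha X^{k+1},\qquad\theta_N=(X^{(N)})' .
\]
The set of limit points of $X^{(N)}$ as $N\to\infty$ is $\cC$. Moreover $0\le\theta_N\le1$ and
\begin{equation}\label{slow}
\|\theta_n-\theta_N\|_\infty\le|\log n-\log N| .
\end{equation}
It suffices to find $m$ such that
\begin{equation}\label{goal}
X_{b,s}-X^{(N)}\to0\quad\text{as }N\to\infty,\qquad\text{where }s=e^{\sqrt N}.
\end{equation}

\emph{Step 2: definition of $m$.} Let $q(\sigma)=(1+\sigma)/(8+4\sigma)$. This function is Lipschitz and strictly increasing on $[0,\infty)$, with values in $[\frac18,\frac14)$. For integers $n\ge3$ and $1\le j\le n^2$, put
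\[
A_{nj}=n^{q(j/n)},\qquad w_{nj}=\frac{A_{nj}e^{-A_{nj}}}{2n^{3/2}},\qquad
\theta_{nj}=\frac1n+(n-2)\int_{(j-1)/n}^{j/n}\theta_n .
\]
Then $1/n\le\theta_{nj}\le1-1/n$, and $\theta_{nj}$ differs by at most $1/n$ from the mean of $\theta_n$ over $((j-1)/n,j/n]$.

Choose $\psi_n\in C_c^\infty(0,1)$ with $0\le\psi_n\le1$, $\psi_n=1$ on $[1/n,1-1/n]$ and $|\psi_n^{(l)}|\le C_ln^l$. \emph{Generation $n$} consists of $2n^2$ adjacent intervals, in any order. For each $j$ there is a \emph{well} of length $\theta_{nj}w_{nj}$ and a \emph{peak} of length $(1-\theta_{nj})w_{nj}$. On such an interval $[x_0,x_0+w]$ we set
\[
m(x)=\mp\tfrac12A_{nj}\,e^{-\sqrt n}\,\psi_n\big((x-x_0)/w\big),
\]
with the minus sign for the well.

The length of generation $n$ is at most $ne^{-n^{1/8}}$, which is summable. Let $\tau_n$ be the total length of the generations with index at least $n$, and fix $n_0\ge3$ with $b+\tau_{n_0}<1$. For $n\ge n_0$, place generation $n$ on $[b+\tau_{n+1},b+\tau_n]$, and let $m=0$ elsewhere.

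Every interval of generation $n$ has length at least $\frac12n^{-5/2}e^{-n^{1/4}}$. Hence, on that generation,
\[
|m^{(l)}|\le C_l\,n^{1/4}e^{-\sqrt n}\big(2n^{7/2}e^{n^{1/4}}\big)^l\to0\quad\text{as }n\to\infty,
\]
for each $l\ge0$. So $m\in C^\infty([0,1])$, the interval $[0,b]$ is a plateau, and $b$ is an oscillating end.

\smallskip
\emph{Step 3: a kernel estimate.} For $\sigma\in((j-1)/n,j/n]$ put
\[
k_n(\sigma)=n\,w_{nj}\exp\big(A_{nj}e^{\sqrt N-\sqrt n}\big)=\frac{A_{nj}}{2\sqrt n}\exp\Big(-A_{nj}\big(1-e^{\sqrt N-\sqrt n}\big)\Big),
\]
and put $k_n(\sigma)=0$ for $\sigma>n$. Fix $\sigma_0>0$ and let $n_*=\lceil N+N^{1/2-q(\sigma_0)}\rceil$. We claim that, as $N\to\infty$,
\begin{equation}\label{kernel}
\sum_{n>N+\sqrt N}k_n\to0,\qquad \sum_{n_*\le n\le N+\sqrt N}k_n\to\mathbf 1_{[0,\sigma_0]}\qquad\text{in }L^1(0,\infty).
\end{equation}

If $n>N+\sqrt N$, then $\sqrt n-\sqrt N\ge\frac13$, and so $1-e^{\sqrt N-\sqrt n}\ge\frac14$. Thus $\|k_n\|_{L^1}\le ne^{-n^{1/8}/4}$, which gives the first limit.

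Now let $n_*\le n\le N+\sqrt N$ and $0<\sigma\le n$. Put
\[
A=N^{q(\sigma)},\qquad h=\frac A{2\sqrt N}\le N^{-1/4},\qquad y_n=(n-N)h .
\]
Uniformly in this range,
\[
A_{nj}=(1+o(1))A,\qquad \sqrt n-\sqrt N=(1+o(1))\frac{y_n}A,\qquad\sqrt n-\sqrt N\le\frac12 .
\]
Since $1-e^{-x}\ge\frac34x$ on $[0,\frac12]$, we have $k_n(\sigma)\le2he^{-y_n/2}$ for large $N$. Since $A\ge N^{1/8}$, we also have $k_n(\sigma)=(1+o(1))he^{-y_n}$ uniformly for bounded $y_n$.

The points $y_n$ have spacing $h$. The first is $\frac12N^{q(\sigma)-q(\sigma_0)}+O(h)$ and the last is $A/2+O(h)$. So for fixed $\sigma<\sigma_0$, the second sum in \eqref{kernel} is a dominated Riemann sum and tends to $\int_0^\infty e^{-y}dy=1$. For every $\sigma$, that sum is at most
\[
C\exp\big(-\tfrac14N^{q(\sigma)-q(\sigma_0)}\big),
\]
and it vanishes for $\sigma>2N$. Dominated convergence gives the second limit on $(0,\sigma_0+1)$. The integral over $(\sigma_0+1,\infty)$ is at most $2CN\exp(-\frac14N^{q(\sigma_0+1)-q(\sigma_0)})$, which tends to $0$. This proves \eqref{kernel}.

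\smallskip
\emph{Step 4: conclusion.} Let $s=e^{\sqrt N}$. The integral of $e^{-2sm}$ over the $j$th well of generation $n$ lies between $1-2/n$ and $1$ times
\[
\theta_{nj}w_{nj}\exp\big(A_{nj}e^{\sqrt N-\sqrt n}\big)=\theta_{nj}\int_{(j-1)/n}^{j/n}k_n .
\]
The peaks contribute at most $\tau_{n_*}=o(1)$ to $R_s(\tau_{n_*})$. By \eqref{kernel} and \eqref{slow},
\[
R_s(\tau_{n_*})=\sum_{n\ge n_*}\int_0^\infty\theta_nk_n+o(1)=\int_0^{\sigma_0}\theta_N+o(1)=X^{(N)}(\sigma_0)+o(1).
\]
Exchanging wells and peaks, we find in the same way that
\[
M_s(\tau_{n_*})=\sigma_0-X^{(N)}(\sigma_0)+o(1).
\]
Therefore $X_{b,s}(\sigma_0+o(1))=X^{(N)}(\sigma_0)+o(1)$. Strings are $1$-Lipschitz and $\sigma_0$ is arbitrary, so \eqref{goal} holds. \qed

\begin{proof}[Proof of Corollary \ref{cor2}]
The given interval has the form $\{\lambda^I(\beta_0,1/r):r_1\le r\le r_2\}$ with $0\le r_1\le r_2\le\infty$. Apply Theorem \ref{tuniv} to $\cC=\{\min\{\sigma,r\}:r_1\le r\le r_2\}$. The set $K$ and all plateaus other than $I$ lie in $[b,1]$, where $c>\lambda^I(\beta_0,\infty)$. Hence $\Lambda=\lambda^I(\beta_0,1/r)$ along any admissible sequence with $X_b=\min\{\sigma,r\}$. Now use Theorem \ref{tmain}(i).
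\end{proof}

\subsection{Verification of Example 2}\label{sex}
Let $\gamma>0$, and define $t=t(s)\to0$ by $2st^l=\log(1/t)$. Then $R_s(t)\le t^\gamma\to0$. For small $\eps>0$, the set of $\tau\in[(1-\eps)t,t]$ with $\sin(1/\tau)\ge1-\eps$ has measure at least $c_\eps t$ when $t$ is small. Hence
\[
M_s(t)\ge c_\eps\,t^{1-(1-\eps)^l(1+\gamma-\eps)}\to\infty .
\]
So $X_{b,s}\to0$, which gives the Dirichlet condition. For $\gamma<0$, the roles of $R_s$ and $M_s$ are exchanged.

Let $\gamma=0$, and put
\[
g_j=2\int_{j\pi}^{(j+1)\pi}y^{-2}\cosh(2sy^{-l}\sin y)\,dy .
\]
The $g_j$ decrease in $j$. At $t=1/(j\pi)$, the substitution $y=1/\tau$ gives $R_s+M_s=\sum_{i\ge j}g_i$. It also expresses $M_s-R_s$ as an alternating series with decreasing terms, so that $|M_s-R_s|\le g_j$.

Fix $\sigma_0>0$, and let $j=j(s)$ be the least index with $\sum_{i\ge j}g_i\le\sigma_0$. Then $j\to\infty$, and $g_j\le\sigma_0$ forces $sj^{-l}=O(\log j)$. Thus $sj^{-l-1}\to0$. Since $\log\cosh$ is $1$-Lipschitz, $g_{j+i}/g_{j-1}\to1$ for each fixed $i$. As $\sum_{i\ge j}g_i\le\sigma_0$, this implies $g_{j-1}\to0$. Hence $R_s+M_s\to\sigma_0$ and $M_s-R_s\to0$ at $t=1/(j\pi)$. So $X_{b,s}(\sigma_0)\to\sigma_0/2$, and $F(\xi)=\sqrt\xi$.

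\section{The principal eigenfunction: Proof of Theorem \ref{tfun}}

We use the standard fact that $\mu_s$ is a supergradient of the concave map $c\mapsto\lambda_1(s)$. Write $\Lambda[c]$ to show the dependence on $c$, and recall that $K$ and the strings do not depend on $c$. Let $\mu$ be a weak limit point of $\mu_{s_k}$ along an admissible sequence. Use $\varphi_{s_k}$ as a test function for the coefficient $c+\zeta$. Theorem \ref{tmain}(i) then gives
\begin{equation}\label{super}
\Lambda[c+\zeta]\le\Lambda[c]+\int\zeta\,d\mu\qquad\text{for all }\zeta\in C([0,1]).
\end{equation}

(i) Here $\Lambda[c]=\min_Kc$. The choice $\zeta=-\operatorname{dist}(\cdot,K)$ shows that $\mu(K)=1$. The choice $\zeta=-c$ shows that $\int c\,d\mu\le\kappa$. The claim follows.

(ii) The number $\kappa$ and all the $\Lambda_{I'}$ are nondecreasing in $c$ and commute with the addition of constants. So they are $1$-Lipschitz in the uniform norm. Hence, for small $|t|$, the number $\Lambda[c+t\zeta]$ is the root of \eqref{root} for $I$ and the coefficient $c+t\zeta$.

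The simple eigenvalue $\lambda^I$ is a $C^1$ function of $t$ and of its finite Robin coefficients, with partial derivatives $\int_I\zeta\phi^2$ and $\phi(p)^2$. Each $F_{X_p}\not\equiv\infty$ is smooth and nondecreasing by \eqref{CBF}. By the implicit function theorem, $t\mapsto\Lambda[c+t\zeta]$ has a derivative $\dot\Lambda$ at $t=0$, and
\[
\dot\Lambda=\int_I\zeta\phi^2+\sum_pa_p\big(\zeta(p)-\dot\Lambda\big).
\]
Applying \eqref{super} to $t\zeta$ with both signs of $t$ gives $\int\zeta\,d\mu=\dot\Lambda$. This identifies $\mu$ as the stated measure. \qed

\section{Higher dimensions: Proof of Proposition \ref{phigh}}

We have $\nabla_zm=-2z$ and $m_y=-2y(x^6+4y^6)$, so a critical point has $y=0$ and $z=0$. Then $m_x=17x^{16}$ forces $x=0$. Since $m(x,0,0)=x^{17}$, the origin is not a local maximum.

Let $\eta\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put $L=s^{-1/17}$ and
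\[
u=\eta(x/L)\,\eta(y/L)\,\eta(|z|/L).
\]
On the support of $u$ we have $|sx^{17}|\le1$. On the set where $|x|,|y|\le s^{-1/8}$ and $|z|\le s^{-1/2}$, we have $u=1$ and $sm\ge-4$ for large $s$. Therefore
\[
\int e^{2sm}u^2\ge C^{-1}s^{-1/4}s^{-(d-2)/2}.
\]
Where $u_x\ne0$ we have $|x|\ge L/2$. Integrating the Gaussians in $y$ and $z$, we get
\[
\int e^{2sm}u_x^2\le CL^{-1}(sL^6)^{-1/2}s^{-(d-2)/2}=Cs^{-1/2+4/17}s^{-(d-2)/2}.
\]
Where $u_y\ne0$ or $\nabla_zu\ne0$, we have $sm\le1-2^{-8}s^{9/17}$, so these derivatives contribute less than any power of $1/s$. Hence
\[
\frac{\int e^{2sm}|\nabla u|^2}{\int e^{2sm}u^2}=O(s^{-1/68}).
\]
The support of $u$ shrinks to the origin. The variational characterization of $\lambda_1(s)$ now gives $\limsup_{s\to\infty}\lambda_1(s)\le c(0)$. \qed

\begin{thebibliography}{99}

\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou, \emph{A counterexample for the principal eigenvalue of an elliptic operator with large advection}, arXiv:2311.06475.

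\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, \emph{Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena}, Comm. Math. Phys. 253 (2005), 451--480.

\bibitem{CLM} S. Cano-Casanova, J. L\'opez-G\'omez and M. Molina-Meyer, \emph{Limiting behavior of principal eigenvalues and eigenfunctions for a class of elliptic operators with degenerate large advection}, arXiv:2508.16108.

\bibitem{CL} X. Chen and Y. Lou, \emph{Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model}, Indiana Univ. Math. J. 57 (2008), 627--658.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{KK} I. S. Kac and M. G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.

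\bibitem{Ka} Y. Kasahara, \emph{Spectral theory of generalized second order differential operators and its applications to Markov processes}, Japan. J. Math. 1 (1975), 67--84.

\bibitem{KW} S. Kotani and S. Watanabe, \emph{Krein's spectral theory of strings and generalized diffusion processes}, in Functional Analysis in Markov Processes, Lecture Notes in Math. 923, Springer, 1982, 235--259.

\bibitem{PZh} R. Peng and G. Zhang, \emph{Asymptotics of the principal eigenvalue of a linear elliptic operator with large advection}, arXiv:2303.16399.

\bibitem{PZ} R. Peng and M. Zhou, \emph{Effects of large degenerate advection and boundary conditions on the principal eigenvalue and its eigenfunction of a linear second-order elliptic operator}, Indiana Univ. Math. J. 67 (2018), 2523--2568; arXiv:1611.08748.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

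\end{thebibliography}

\end{document}
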